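# The Exact Phase Structure of the Frustrated Ising Antiferromagnet on Husimi Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the phase diagram of the antiferromagnetic Ising model in a magnetic field on the Husimi tree in which $\gamma\ge3$ complete graphs of $q\ge3$ sites meet at each site. The Gibbs state is unique exactly when the multiplier of the fixed point of the recursion has modulus at most one. Below the Néel temperature the ordered phase fills a single interval $|h|<h_c$, and all transitions are continuous. The re-entrant region and the Griffiths singularities reported for $q=\gamma=3$ do not exist. Instead, the order parameter at the Néel point of that tree has the exponent $\beta=1/4$. At every other critical point, on every tree, $\beta=1/2$.

---

A recursive lattice keeps the short loops responsible for frustration and still reduces a spin model to the iteration of a map. The phase diagram is usually read off from numerical iterations or from the stability of the fixed point. Neither method is conclusive. Iterations converge slowly near a critical point, and a stable fixed point may coexist with other attractors.

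Akheyan, Ananikian and Dallakian [1] iterated the map of the Ising antiferromagnet on the Husimi tree with three triangles at each site. They reported three critical temperatures, a range in which only a nonzero field produces order, and Griffiths singularities at zero field. They asked for the critical exponents and for the role of the coordination number. Related numerical studies are due to Monroe [2].

Rigorous answers are known in three limiting cases. The unfrustrated Bethe lattice is classical [3]. When only two cells meet at a site, the lattice is a line graph and there is no transition [4–6]. For the hard-core gas, which is the zero-temperature limit near the saturation field, Song, Yin and Zhao [7] proved the uniqueness threshold for all cell sizes and coordination numbers. In these cases the map is either a contraction or a power of a fractional linear function. Here we treat the remaining cases, at all temperatures and fields.

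Let each site belong to $\gamma\ge3$ cells, each a complete graph on $q\ge3$ sites (a triangle, a tetrahedron, and so on), with no loops other than those inside the cells. The Hamiltonian is

$$-\mathcal H/k_BT=-K\sum_{(i,j)}\sigma_i\sigma_j+h\sum_i\sigma_i,\qquad K=-J>0. \tag{1}$$

Put $n=q-1$ and $d=\gamma-1$. Let $Z_n(u)$ be the partition function of a complete graph of $n$ spins in the field $u$, with $Z_0=1$. A cell whose $n$ outer spins feel the field $u$ exerts on its base spin the field $-G(u)$, where

$$G(u)=G_n(u)=\frac12\ln\frac{Z_n(u+K)}{Z_n(u-K)}. \tag{2}$$

The recursion from shell to shell and the magnetization of the central site are therefore

$$R(u)=h-dG(u),\qquad m=\tanh\,(h-\gamma G(u)). \tag{3}$$

For $q=3$ and $x=e^{-2G}$ these are the equations of [1]. A 2-cycle of $R$ gives two magnetizations $m_1,m_2$, and the order parameter is $m_0=|m_1-m_2|/2$.

**Theorem.** *Let $M$ be the total spin of an isolated cell in zero field. The equation*

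$$\langle M^2\rangle=q\,\frac{\gamma-2}{\gamma-1} \tag{4}$$

*has exactly one root $K_N>0$. For $K>K_N$ the equation $G'(u)=1/d$ has exactly one positive root $u_c$. Put $h_c=u_c+dG(u_c)$.*

*(a) If $K\le K_N$ or $|h|\ge h_c$, all orbits of $R$ converge to its fixed point, and the Gibbs state is unique.*

*(b) If $K>K_N$ and $|h|<h_c$, there is exactly one 2-cycle. It is linearly stable and attracts every orbit except the fixed point. There are at least two Gibbs states.*

*(c) The field $h_c$ increases strictly with $K$. The magnetizations are continuous in $(K,h)$, and real analytic off the boundary of region (b).*

*(d) The order parameter vanishes as the square root of the distance from this boundary, with one exception. For $q=\gamma=3$ and $h=0$ one has $e^{4K_N}=5$ and $m_0\sim\frac32(e^{4K}-5)^{1/4}$.*

The standard tool for such statements is a negative Schwarzian derivative [8]. It does not apply directly, because for a frustrated cell $G'$ can have positive local minima, and there the Schwarzian is positive. Our substitute is the following inequality, valid for all $n\ge2$, $K>0$ and $u<v$:

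$$P:=\frac{G(v)-G(u)}{v-u}\le\frac12\quad\Longrightarrow\quad G'(u)\,G'(v)<P^2. \tag{5}$$

A 2-cycle has $P=1/d$, so (5) says that every 2-cycle is stable. We first reduce the problem to the map (3), then prove (5), and finally derive the phase diagram and the exponents.

We begin with the zeros of $Z_n$, allowing unequal fields $u+b_i$. Their reality is known [4,5], and the interlacing argument is that of [6]. We claim that $Z_n$ is a positive multiple of $\prod_{i=1}^n\cosh(u-a_i)$, with real $a_i$ and $a_{i+1}-a_i>2K$. Adding a spin gives

$$Z_{n+1}(u)=e^{u+b}Z_n(u-K)+e^{-u-b}Z_n(u+K).$$

On the line $u=a+\mathrm i\pi/2$ this is proportional to $e^{a+b}\Pi(a-K)-e^{-a-b}\Pi(a+K)$, where $\Pi(a)=\prod\sinh(a-a_i)$. This expression has the sign $(-1)^{n-i+1}$ at both points $a_i\pm K$, the sign $(-1)^{n+1}$ at $-\infty$, and is positive at $+\infty$. So it vanishes in each of the $n+1$ components of the complement of $E=\bigcup_i[a_i-K,a_i+K]$. Since $e^{(n+1)u}Z_{n+1}$ is a polynomial of degree $n+1$ in $e^{2u}$, the claim follows by induction.

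Consequently, for $n\ge1$,

$$p:=G'=\frac12\int_E\frac{da}{\cosh^2(u-a)}\in(0,1). \tag{6}$$

We write

$$r=1-p,\qquad s=-\frac{p'}{2pr}=\Big(\frac12\ln\frac rp\Big)'.$$

The substitution $\tau=\tanh(u-a)$ maps $E$ onto a compact subset of $(-1,1)$ of length $2p$, and $p'=-\int\tau\,d\tau$ over this subset. Hence

$$|s|<1,\qquad\text{and}\qquad p\to0,\ \ s\to1\quad\text{as }u\to+\infty. \tag{7}$$

Now let the outer spins of a cell feel different fields $u_1,\dots,u_n$. If all of them are shifted by $t$, then $\langle\sigma_1\rangle=\tanh(u_1+t-G_{n-1}(t))$, where $G_{n-1}$ is formed with $b_i=u_i$, $i\ge2$. By (6) this increases with $t$. The derivative of the ratio (2) with respect to $u_1$ is half the difference of $\langle\sigma_1\rangle$ at $t=K$ and $t=-K$, so it is positive. Thus the recursion is decreasing in each incoming field.

It follows that, for an arbitrary boundary configuration, the effective field $L$ shells from the boundary lies between $R^L(+\infty)$ and $R^L(-\infty)$. The map $R$ is bounded and decreasing. If it has no 2-cycle, both bounds tend to its fixed point. The distribution in any finite ball then forgets the boundary, so the Gibbs state is unique. If it has a 2-cycle, plus boundary conditions on even and on odd shells give different limits of $m$. Thus *the Gibbs state is unique if and only if $R$ has no 2-cycle.*

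From now on the fields are equal, so $G$ is odd and $p$ is even. We need some relations between cells of successive sizes. The magnetization per site of a complete graph of $n+1$ spins in the field $u$ is

$$\mu=\mu_n=\tanh\psi,\qquad\psi=u-G,\qquad\mu'=(1-\mu^2)r.$$

In particular $r(0)=\langle M^2\rangle/q$. The zero-field weight is proportional to $e^{-KM^2/2}$, so $\partial_K\langle M^2\rangle=-\frac12\mathrm{Var}(M^2)<0$. Hence $p(0)$ increases strictly with $K$, from $0$ to a limit of at least $1-1/q$. For $q\ge3$ this limit exceeds $1/d$. So (4), which reads $p(0)=1/d$, has exactly one root.

Let $\mu_\pm,p_\pm,r_\pm$ denote the quantities of index $n-1$ at the points $u\pm K$, and put

$$k=\frac p{n+p},\qquad j=1-2k,\qquad F=\mu-js.$$

Differentiating (2) gives $p=\frac n2(\mu_+-\mu_-)$. Two given spins of the cell are as likely to be $(+,-)$ as $(-,+)$, so $(1+\mu)(1-\mu_-)=(1-\mu)(1+\mu_+)$. Solving these two equations, and then taking logarithmic derivatives, we find

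$$1\pm\mu_\pm=\frac{1\pm\mu}{1-k},\qquad r_\pm=r(1-k)\,\frac{1\mp(\mu+2ks)}{j\mp\mu}. \tag{8}$$

Four consequences of (8) will be used.

1. $\mu+2k<1$, because $\mu_+<1$.
2. The mean of $p_+$ and $p_-$ with the weights $1-\mu_+$ and $1+\mu_-$ is $(n-1)p/(n-p)$. For $u>0$ the second weight is the larger.
3. $p_--p_+$ has the sign of $F$.
4. If $s\ge0$ then $p_-<p$. Indeed, $(1-k)(1+\mu+2ks)-(j+\mu)=k[1-\mu+2s(1-k)]>0$.

We also introduce $\Omega=(n+p)/\cosh\psi$ and $H=\Omega^2/p$. By (8),

$$H=2n\,\frac{(1+\mu_+)(1-\mu_-)}{\mu_+-\mu_-}=2n\left[1+\coth\Big(2K-\int_{u-K}^{u+K}p_{n-1}\Big)\right]. \tag{9}$$

Call the set of $u>0$ with $p(u)\le\frac12$ the *tail*. We prove by induction on $n\ge1$ that

$$p'<0\ \text{ in the tail},\qquad H(v)\le H(u)\ \text{ if $v$ is in the tail and }|u|\le v. \tag{10}$$

The first statement implies that the tail is a half-line. We denote its left end by $w\ge0$.

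For $n=1$ we have $p=\sinh2K/(\cosh2K+\cosh2u)$, and $H$ is constant, so (10) holds. Let $n\ge2$ and let $u$ be in the tail. By item 2, the weighted mean of $p_\pm$ is at most $\bar p=(n-1)/(2n-1)<\frac12$. Since $|u-K|<u+K$, the induction hypothesis gives $p_+<p_-$, $p_+<\frac12$ and $H_{n-1}(u+K)\le H_{n-1}(u-K)$. The larger value carries the larger weight, so $p_++p_-<2\bar p$. Now

$$\mu_\pm'=H_{n-1}(u\pm K)\,\chi(p_\pm),\qquad \chi(y)=\frac{y(1-y)}{(n-1+y)^2},$$

and $\chi(p_-)-\chi(p_+)$ has the sign of

$$(n-1)^2(1-p_+-p_-)-(2n-1)p_+p_->(n-1)^2(1-2\bar p)-(2n-1)\bar p^2=0.$$

Hence $\mu_+'<\mu_-'$, which means $p'<0$.

Next let $v$ be in the tail. Item 4, applied at all points of $[v,\infty)$, shows that $p_{n-1}<\frac12$ on $[v-K,\infty)$. The function $\tilde p=\min(p_{n-1},\frac12)$ is even and nonincreasing on the positive axis. So for $|u|\le v$,

$$\int_{u-K}^{u+K}p_{n-1}\ge\int_{u-K}^{u+K}\tilde p\ge\int_{v-K}^{v+K}\tilde p=\int_{v-K}^{v+K}p_{n-1}.$$

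By (9), this completes the proof of (10).

From here on $n\ge2$. By items 1 and 3 we have also shown that

$$s>0,\qquad F>0,\qquad F+s=\mu+2ks<1\qquad\text{in the tail.} \tag{11}$$

If $p(0)<\frac12$, then $w=0$ and $p\le\frac12$ everywhere. Taking a limit from smaller $K$ gives the same conclusion when $p(0)=\frac12$. So in all cases $p>\frac12$ exactly on $(-w,w)$.

The other ingredient is total positivity. Write $A=Z_n(u-K)$ and $B=Z_n(u+K)$. The functions $A,A',B,B'$ are sums of $e^{Nu}$ over the $n+1$ values $N$ of the total spin. Their coefficients are a common positive weight times $e^{-KN}$, $Ne^{-KN}$, $e^{KN}$, $Ne^{KN}$ respectively. The determinant $\det(e^{x_iy_l})$ is positive for increasing nodes, and remains so when repeated nodes are represented by successive derivatives [9]. By the Cauchy–Binet formula, the determinant of $(A,A',B,B')$ at any four ordered nodes, repetitions allowed, is therefore nonnegative. It is positive for $n\ge3$.

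The system $(A,B,nA-A',nB+B')$ has the same determinant. Dividing it by $\sqrt{AB}$ and using (8), we conclude that *the system*

$$e^{-G},\quad e^{G},\quad\Omega e^{-u},\quad\Omega e^{u} \tag{12}$$

*has a nonnegative determinant at any four ordered nodes, and a positive one if $n\ge3$.*

We first take all four nodes equal. The operator $\mathcal L=\partial^2+2sr\,\partial-p^2$ annihilates $e^{\pm G}$. Put $c=1-s^2$ and $\lambda=rj-p$. From $r'=2spr$ and $j'=sr(1-j^2)$ one obtains

$$\frac{\Omega'}\Omega=-r(F+s),\qquad F'=r(c-2jsF-F^2)-js',\qquad\lambda'=s(1-\lambda^2),$$

and then

$$\mathcal L(\Omega e^{\pm u})=2r\Omega e^{\pm u}(Q\mp F),\qquad Q=pc+s\lambda F+rF^2-ks'.$$

The Wronskian of (12) is $2p$ times that of $\mathcal L(\Omega e^{-u})$ and $\mathcal L(\Omega e^{u})$. It is thus a positive multiple of $W=Q^2-F^2-QF'+FQ'$. At a point where $s'=0$,

$$W=Q^2-F^2+(rF^2-pc)F'+F\big[2spr(F^2-c)+s^2(1-\lambda^2)F-ks''\big].$$

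The terms in $F^3$ and $F^4$ cancel, and what remains is

$$W=-pc\Big[(1-2p)\big(1-(F+s)^2\big)+8rksF\Big]-kFs''. \tag{13}$$

In the tail the square bracket is positive by (11). Since $W\ge0$, we have $s''<0$ at every zero of $s'$ in the tail. If $s'\le0$ at some point of the tail, then $s'$ stays negative to the right of that point, which contradicts (7). Therefore

$$s'>0\quad\text{in the tail.} \tag{14}$$

This extends to $u=0$ when $p(0)\le\frac12$, with one exception. Indeed $s'(0)\ge0$ by continuity. If $s'(0)=0$, then (13) gives $W=-p(1-2p)$, which forces $p(0)=\frac12$ and $n=2$. We call this the *exceptional point*. Away from it, the Schwarzian derivative satisfies

$$SG=\frac{p''}p-\frac32\Big(\frac{p'}p\Big)^2=-2r\big[s'+(1+p)s^2\big]<0\quad\text{wherever }p\le\tfrac12, \tag{15}$$

and $p''=-s'/2<0$ wherever $p=\frac12$.

The exceptional point can be examined explicitly. For $n=2$ put $z=e^{4K}$, $y=e^{2u}$ and $t=\cosh2u-1$. Then

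$$e^{2G}=\frac{zy^2+2zy+1}{y^2+2zy+z},\qquad 2p-1=\frac{(z-5)(3z+1+4zt)-4zt^2}{(3z+1)^2+4z(z+3)t+4zt^2}. \tag{16}$$

So the exceptional point is $z=5$, $u=0$.

We come to the main step. Call a pair $u<v$ *balanced* if $G(v)-G(u)=(v-u)/2$. We claim that

$$p(u)+p(v)<1\quad\text{for every balanced pair.} \tag{17}$$

Suppose not, and let $K_*$ be the infimum of the couplings at which (17) fails. Balanced pairs exist only when $p(0)>\frac12$, so $K_*>0$. Take failing pairs at couplings tending to $K_*$. They are bounded, since $[u,v]$ meets $(-w,w)$ and $|G|\le nK$ gives $v-u\le4nK$. Pass to a convergent subsequence.

By the error formula of the trapezoidal rule, each failing interval contains a point with $p''\ge0$. If the intervals shrink to a point, then $p=\frac12$ and $p''\ge0$ there, so it is the exceptional point. In that case put $z-5=5\varepsilon^4$ and $u=\varepsilon\xi$. By (16),

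$$\frac{16\,(2p-1)}{5\varepsilon^4}\to1-\xi^4$$

locally uniformly, with all derivatives. Balanced pairs eventually lie in $|\xi|\le2$, because $\int_{-1}^2(1-\xi^4)\,d\xi<0$. A limit pair with distinct ends would contradict the strict concavity of $1-\xi^4$. Coinciding ends would lie at $\xi=\pm1$, where the second derivative is negative. So the intervals do not shrink, and (17) fails at $K_*$ itself, for some pair $u<v$.

Balanced pairs solve $\varphi(u)=\varphi(v)$, where $\varphi(x)=x-2G(x)$. The function $\varphi$ decreases on $[-w,w]$ and increases outside this interval. Hence $\varphi'$ cannot vanish at both members of a balanced pair, and every such pair persists under small changes of $K$. By the definition of $K_*$, all balanced pairs at $K_*$ therefore have $p(u)+p(v)\le1$, and ours gives equality.

Let the indices $1,2$ refer to $u,v$. After the reflection $(u,v)\to(-v,-u)$, if necessary,

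$$p_1=\frac{1+\eta}2,\qquad p_2=\frac{1-\eta}2,\qquad\eta>0,\qquad |u|<w<v.$$

Along the curve of balanced pairs, $dv/du=-(2p_1-1)/(1-2p_2)$. At our pair this equals $-1$ and $p_1+p_2$ is maximal, so $p_1'=p_2'$. As the left member moves from $u$ to $w$, the right member moves from $v$ to $w$ with $|dv/du|\le1$. Thus $v-w\le w-u$. Put $g=(v-u)/2$ and $\eta=\tanh b$. Then (14) gives

$$b=\int_w^vs\le s_2\,g. \tag{18}$$

Since $0<s_2<1$, it follows that $b<g$ and $\sinh b<s_2\sinh g$. Using $|p_2'|=s_2/(2\cosh^2b)$, we get

$$D:=|p_2'|\sinh2g>\eta\Lambda,\qquad\Lambda:=\frac{\cosh g}{\cosh b}>1. \tag{19}$$

We now evaluate the determinant of (12) at the nodes $u,u,v,v$. Replace its first two functions by $\sinh(G_2-G(x))/\sinh g$ and $\sinh(G(x)-G_1)/\sinh g$, and its last two by

$$f_1(x)=\frac{\Omega(x)\sinh(v-x)}{\Omega_1\sinh2g}-\frac{\sinh(G_2-G(x))}{\sinh g},$$

$$f_2(x)=\frac{\Omega(x)\sinh(x-u)}{\Omega_2\sinh2g}-\frac{\sinh(G(x)-G_1)}{\sinh g}.$$

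This change of basis preserves orientation. Both $f_1$ and $f_2$ vanish at $u$ and $v$, so the determinant inequality becomes

$$f_2'(u)f_1'(v)-f_1'(u)f_2'(v)\ge0. \tag{20}$$

Put $\nu_i=n+p_i$, so that $\nu_1-\nu_2=\eta$, and

$$\alpha_1=2p_2\cosh g\,\frac{\cosh\psi_2}{\cosh\psi_1},\qquad\alpha_2=2p_1\cosh g\,\frac{\cosh\psi_1}{\cosh\psi_2}.$$

Since $\psi_2-\psi_1=g$, we have

$$\mu_1\sinh g=\frac{\cosh\psi_2}{\cosh\psi_1}-\cosh g,\qquad\mu_2\sinh g=\cosh g-\frac{\cosh\psi_1}{\cosh\psi_2}.$$

Together with $\Omega'/\Omega=p'/(n+p)-\mu r$, these give

$$-f_1'(u)\sinh2g=\alpha_1-1+\frac D{\nu_1},\qquad-f_2'(v)\sinh2g=1-\alpha_2+\frac D{\nu_2},$$

$$f_2'(u)f_1'(v)\sinh^22g=\Big(\alpha_1\frac{\nu_1}{\nu_2}-1\Big)\Big(1-\alpha_2\frac{\nu_2}{\nu_1}\Big).$$

After multiplication by $\nu_1\nu_2\sinh^22g$, inequality (20) factorizes:

$$(D-\eta)\,(D+\alpha_1\nu_1-\alpha_2\nu_2)\le0. \tag{21}$$

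On the other hand, $\alpha_1\alpha_2=\Lambda^2$, and the inequality $H(v)\le H(u)$ from (10) says that $\alpha_1/\alpha_2\ge\nu_2^2/\nu_1^2$. Hence $\alpha_1\nu_1\ge\Lambda\nu_2$ and $\alpha_2\nu_2\le\Lambda\nu_1$, so

$$\alpha_1\nu_1-\alpha_2\nu_2\ge-\eta\Lambda.$$

By (19), both factors in (21) are positive. This contradiction proves (17). Since (18) used only the bound $p_1+p_2\le1$ along the curve, it now holds for every balanced pair with $|u|<w<v$, where $b=\frac12\ln(r_2/p_2)$.

We can now prove (5). Suppose first that $p(u)\le\frac12$ and $p(v)\le\frac12$. Regard $Y=\sqrt p$ as a function of $G$. Its second derivative is $SG/(2p^{3/2})$, so $\min(Y,1/\sqrt2)$ is concave by (10) and (15). Thus $Y$ lies above its chord between $G(u)$ and $G(v)$. Being analytic and not linear, it does not coincide with that chord. Therefore

$$v-u=\int\frac{dG}{Y^2}<\frac{G(v)-G(u)}{\sqrt{p(u)p(v)}},$$

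which is (5).

Otherwise we may assume, after a reflection, that $|u|<w$. The condition $P\le\frac12$ then provides a point $v_0\in(w,v]$ balanced with $u$. Consider

$$\Psi(x)=\frac{G(x)-G(u)}{\sqrt{p(x)}}-(x-u)\sqrt{p(u)},\qquad\Psi''=-\frac{G(x)-G(u)}{2\sqrt{p(x)}}\,SG.$$

This function is convex for $x\ge w$, and $\Psi(v_0)>0$ by (17). Evaluate $p,r,s,b$ at $v_0$ and put $g=(v_0-u)/2$. Then (17) and (18) give

$$\Psi'(v_0)=\sqrt p+\frac{gsr}{\sqrt p}-\sqrt{p(u)}>\sqrt r\,\big(e^{-b}+be^b-1\big)>0.$$

Hence $\Psi(v)>0$, which is again (5).

The phase diagram follows quickly. The fixed point $u^*$ solves $h=u^*+dG(u^*)$, so it is an odd increasing function of $h$. Put $\theta=d\,p(u^*)$. The 2-cycles correspond to the zeros of $R^2(x)-x$ on $(u^*,\infty)$. This function is negative for large $x$, and by (5) its derivative is negative at each of its zeros. So there is no 2-cycle if $\theta<1$. If $\theta>1$ there is exactly one, and it attracts every $x\ne u^*$ because $R^2$ is increasing.

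If $\theta=1$, a 2-cycle would be linearly stable and would survive a small increase of $|h|$. By (10) this increase makes $\theta<1$, which is a contradiction. Finally, since $1/d\le\frac12$, (10) shows that $\theta>1$ exactly when $p(0)>1/d$ and $|u^*|<u_c$. This proves (a) and (b).

For triangles everything is explicit. By (16), $e^{4K_N}=(2\gamma-1)/(2\gamma-5)$, and $t=\cosh2u_c-1$ is the positive root of

$$4zt^2+4z\,[z+3-d(z-1)]\,t+(3z+1)\,[3z+1-2d(z-1)]=0. \tag{22}$$

We turn to (c). The fixed point and the 2-cycle are analytic in $(K,h)$ by the implicit function theorem. At the boundary of region (b), any limit of the points of the cycle is fixed by $R^2$ and hence equals $u^*$. So the transition is continuous.

For the monotonicity of $h_c$ we use $\partial_KZ_n=-\frac12(Z_n''-nZ_n)$. Together with (8), this gives

$$\partial_KG=r\,[\mu(n+p)+sp],$$

$$\partial_Kp=r\Big\{2sp\,[\mu(n+p-r)+s(p-r)]+r(1-\mu^2)(n+p)+ps'\Big\}.$$

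In the tail $\mu>js$, and $j(n+p-r)\ge(2-p)(1+2p)/(2+p)\ge1$. So both derivatives are positive there, and $u_c$ and $h_c$ increase strictly with $K$.

It remains to find the exponents. The gradient of $\theta$ does not vanish on the boundary, because $\partial_h\theta\ne0$ for $h\ne0$ and $\partial_K\theta>0$ for $h=0$. Thus $\theta-1$ vanishes linearly with the distance from the boundary. At $u^*$ we have $(R^2)''=O(\theta-1)$, and $(R^2)'''=2SG$ when $\theta=1$. A point $u^*+\xi$ of the cycle therefore satisfies

$$0=\theta^2-1+O\big((\theta-1)\xi\big)+\Big(\tfrac13SG(u^*)+o(1)\Big)\xi^2.$$

By (15), away from the exceptional point,

$$\xi^2\sim\frac{6(\theta-1)}{|SG(u^*)|}. \tag{23}$$

By (3), $m_0$ is asymptotically proportional to $|\xi|$, so $\beta=1/2$.

The exceptional point lies on the boundary only for $q=\gamma=3$ and $h=0$. There the unique cycle is symmetric, of the form $\pm v$ with $v=2G(v)$. By (16), $X=2\cosh v$ solves $X^2-(z-1)X+z-1=0$. Hence

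$$m_0=\tanh\frac{3v}2,\qquad\cosh v=\frac{z-1+\sqrt{(z-1)(z-5)}}4,\qquad z=e^{4K}>5. \tag{24}$$

As $z\to5$ this gives $m_0\sim\frac32(z-5)^{1/4}$, and the proof of the theorem is complete.

We can now answer the questions of [1]. The tree studied there has one Néel point, $J=-\frac14\ln5\approx-0.402$, in place of three critical temperatures. On none of the trees does a field produce order at a temperature where there is none in zero field. Except at the Néel point, the magnetizations are analytic through $h=0$, so there is no Griffiths singularity and no associated exponent $\Phi$.

The pinched magnetization plot of [1] was drawn at $J=-0.41$, where (24) gives $m_0\approx0.77$ in zero field. A likely cause of the pinch is that at $h=0$ the free initial condition $x_0=1$ is exactly the unstable fixed point. The tree chosen in [1] is nevertheless special, since it is the only one in the family whose Néel point has the tricritical value $\beta=1/4$.

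The scope of these results has two limits. The monotonicity in (c) refers to the variables $(K,h)$ of (1), and we make no claim about the ratio $h_c/K$. Also, the 2-cycle describes an alternation of shells imposed from the boundary, as in the hard-core gas [7]. It decides the uniqueness of the Gibbs state on the tree, but it is different from the three-sublattice order of the triangular lattice.
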